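\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\W{\mathcal{W}}
\def\A{\mathcal{A}}
\def\Q{\mathcal{Q}}
\def\ii{\mathbf{i}}
\def\hd{\hat\partial}
\let\e=\varepsilon

\title{\bf The optimal rate\\ in the Freidlin-G\"artner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In periodic reaction-diffusion equations of monostable, combustion or bistable type, the region invaded from a compactly supported datum is known to be $t\W$ up to an error $o(t)$, where $\W$ is given by the Freidlin-G\"artner formula. Under the same hypotheses, we reduce the error to $O(\sqrt t)$. We also show that the exponent $1/2$ cannot be lowered in any dimension $N\ge2$: the logarithmic delay familiar from homogeneous and Fisher-KPP equations can turn into a power of $t$ arbitrarily close to $1/2$.
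\end{abstract}

\section{Introduction}

This paper is about the equation
\begin{equation}\label{eq}
\partial_tu=\A u+f(x,u),\quad t>0,\ x\in\R^N,\qquad \A u:=\dv(A(x)\nabla u)+q(x)\cdot\nabla u,
\end{equation}
with terms periodic in $x$ and with steady states $0$ and $1$. We call a solution {\em invading} if its initial datum $0\le u_0\le1$ has compact support and $u\to1$ locally uniformly as $t\to+\infty$. The upper level sets of such a solution, divided by $t$, approach the convex body
\begin{equation}\label{W}
\W=\{x\in\R^N:\ x\cdot e\le c^*(e)\ \text{ for all }e\in S^{N-1}\},
\end{equation}
where $c^*(e)$ is the critical speed of pulsating fronts in the direction $e$. This is the Freidlin-G\"artner formula. It was obtained in \cite{FG} for Fisher-KPP terms, by Weinberger \cite{W} for monostable ones, and by Rossi \cite{R} for monostable, combustion and bistable ones at once. How far are the level sets from $t\,\partial\W$?

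The known sharp answers are logarithmic. They concern homogeneous equations \cite{Ga,U} and periodic Fisher-KPP equations, in dimension one \cite{HNRR} and in higher dimension \cite{Sh}. Zhang and Zlato\v s \cite{ZZ} obtain an algebraic rate for combustion in random media of dimension at most $3$. For general periodic reaction terms in dimension $N\ge2$, the best estimate we are aware of is still the $o(t)$ of \cite{R}; see the survey \cite{R2} and the recent works \cite{GHR1,GHR2}. The proof in \cite{R} passes to a limit of translations and gives no rate. Moreover, $\W$ may have corners \cite{DG,GR}.

Let us outline our approach. We bound $u$ from below by gluing truncated fronts, one for each cell of the lattice, along a rounded version of $t\,\partial\W$. Rounding with radius $1/\delta$ costs a time $1/\delta$ and a loss of speed $\delta$, and the two costs balance for $\delta=t^{-1/2}$. The main difficulty is the monostable case, where fronts may be pushed in some directions and pulled in others. We prove that pushed fronts depend on the direction in a Lipschitz way, uniformly up to this transition. We then use a rounding which flattens as the transition is approached. To show optimality, we let $f$ oscillate rapidly in $(x_1,u)$, in resonance with the fronts travelling almost along the $x_1$ axis. This gives enough control on $c^*$ to make it agree with a linear function to any prescribed order.

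Several ideas come from elsewhere. The balance leading to $\sqrt t$ is the one found for viscous Hamilton-Jacobi equations in \cite{QSTY} and for laminar forced curvature flow in \cite{J}. There too, optimality is tied to a lack of strict convexity. Weighted perturbations of fronts go back to \cite{FM,Sa}, and fronts with a slowly varying direction are used in \cite{GLLW}. Regularity with respect to the direction is proved for bistable fronts in \cite{Guo1}, and the decay of monostable fronts in a fixed direction is studied in \cite{Ha,Guo2}. Equations oscillating rapidly in the unknown appear in \cite{IM}.

The results are stated in the next two subsections. Section \ref{sec:fronts} contains uniform estimates on the fronts, one of which is proved in the appendix. The inner and outer bounds are derived in Sections \ref{sec:sub} and \ref{sec:super}, and the examples are built in Section \ref{sec:ex}.

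\subsection{The rate of spreading}

The terms $A,q,f$ are $1$-periodic in each $x_i$. The matrix $A\in C^3$ is symmetric and uniformly elliptic. The field $q\in C^{1+\alpha}$ is divergence free and has zero mean. The function $f\in C^{1+\alpha}(\R^N\times[0,1])$ vanishes at $u=0$ and $u=1$, and for some $S\in(0,1)$,
\begin{equation}\label{f}
f(x,\cdot)\text{ is nonincreasing in }[S,1],\qquad \max_xf(x,s)>0\ \text{ for }s\in(S,1).
\end{equation}
A {\em pulsating front} with direction $e$ and speed $c$ is a solution $U(x\cdot e-ct,x)$ whose profile $U(z,y)$ is periodic in $y$ and satisfies $U(-\infty,\cdot)=1$, $U(+\infty,\cdot)=0$. We assume one of the following:
\begin{itemize}
\item[(M)] $f\ge0$, and $\max_xf(x,s)>0$ for all $s\in(0,1)$;
\item[(B)] $f(x,\cdot)$ is nonincreasing in some interval $[0,s_0]$, there is in every direction a pulsating front which increases in time, and the speeds have a positive infimum.
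\end{itemize}
The speed $c^*(e)$ is the minimal one in case (M) and the unique one in case (B). The combustion and bistable classes of \cite{R} satisfy (B), by \cite{BH,X} and \cite[Proposition 2.5]{R}. Thus all the equations of \cite[Theorem 1.2]{R} are covered.

\begin{theorem}\label{thm:rate}
Assume {\rm(M)} or {\rm(B)}. For every invading solution $u$ and every $\eta\in(0,1)$, there is $C>0$ such that, for $t$ large,
\[
(t-C\sqrt t)\,\W\ \subset\ \{x:u(t,x)\ge\eta\}\ \subset\ (t+C)\,\W .
\]
If in addition $\partial_uf(\cdot,0)\le0$ and $\partial\W$ is of class $C^{1,1}$, then $\sqrt t$ can be replaced by $\log t$.
\end{theorem}

The order $\log t$ in the last statement is attained by the homogeneous bistable equation in dimension $N\ge2$, see \cite{U}.

\subsection{Optimality of the exponent}

\begin{theorem}\label{thm:ex}
Let $N\ge2$ and $m\ge2$ be integers. There exist a smooth periodic combustion term $f$, a point $v\in\partial\W$ and $c_0>0$ such that every invading solution of $\partial_tu=\Delta u+f(x,u)$ satisfies
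\[
u\Big(t,\big(t-c_0\,t^{\frac{m-1}{2m-1}}\big)v\Big)\to0\quad\text{as }t\to+\infty .
\]
\end{theorem}

Since $m$ is arbitrary, Theorem \ref{thm:rate} is false with any smaller power in place of $\sqrt t$. We do not know whether a single medium can produce a delay of order exactly $\sqrt t$.

\section{Uniform estimates on the fronts}\label{sec:fronts}

We use the following facts from \cite{R}.
\begin{itemize}
\item[(R1)] There holds $\inf c^*>0$, and invading solutions satisfy $u(t,tx)\to1$ uniformly on compact subsets of the interior of $\W$ (Theorems 1.2, 1.4 and Proposition 2.5 there).
\item[(R2)] In case (B), let a nontrivial subsolution with values in $[0,1]$ and a positive supersolution both have pulsating form in the direction $e$. Suppose that the first profile tends to $0$ at $+\infty$ and that the second connects $1$ to $0$. Then the speed of the first is at most that of the second (Lemma 2.2 there, applied to all time shifts).
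\item[(R3)] In case (M), extend $f$ by $0$ to $u<0$. There are fronts connecting $1$ to $-\e$, increasing in time, whose speeds increase to $c^*(e)$ as $\e\searrow0$. After normalisation, a subsequence converges locally uniformly to a front with speed $c^*(e)$ (proof of Proposition 2.6 there).
\end{itemize}
We call $U_e$ the profile given by (B) or (R3), normalised by $U_e(0,0)=1/2$. Up to Section \ref{sec:super}, and in the appendix, $c$ and $C$ are positive constants independent of $e$.

Set $r:=\partial_uf(\cdot,0)$. Then either $r\le0$, or (M) holds and $r\ge0$, $r\not\equiv0$. For $\mu\in\R^N$, define $k(\mu)$ and the positive periodic function $\psi_\mu$, of mean $1$, by
\[
(\A+r)(e^{-\mu\cdot x}\psi_\mu)=k(\mu)\,e^{-\mu\cdot x}\psi_\mu .
\]
We write $k_0,\psi^0_\mu$ when $r$ is replaced by $0$. It is classical that $k$ and $\psi_\mu$ are analytic in $\mu$, that $D^2k$ is positive definite, and that $\min k$ is the limit of the Dirichlet principal eigenvalues of $\A+r$ in large balls; see \cite{KP} and the references there. Dividing by the eigenfunction and integrating over a cell gives $k(\mu)\ge c|\mu|^2+\int r$. In particular $k_0\ge0=k_0(0)$, so that $k_0(\mu)\le C|\mu|^2$ on bounded sets.

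Let $Z(\theta,y)$ be periodic in $y$. The operator $\partial_t-\A$ acts on $Z(\omega t-\mu\cdot x,x)$ as
\[
\Q_{\mu,\omega}Z:=\omega Z_\theta-D_\mu\cdot(AD_\mu Z)-q\cdot D_\mu Z,\qquad D_\mu:=\nabla_y-\mu\,\partial_\theta .
\]
Let $|\mu|$ and $\omega$ stay in a compact subset of $(0,+\infty)$. If $Z\ge0$ and $|\Q_{\mu,\omega}Z|\le CZ+\e$ for $|\theta-\theta_0|\le\ell+1$, then
\begin{equation}\label{H}
\max_{|\theta-\theta_0|\le\ell}Z\le C_\ell\Big(\min_{|\theta-\theta_0|\le\ell}Z+\e\Big).
\end{equation}
Indeed, by periodicity, any two points $(\theta,y)$ of this slab correspond to points $(t,x)$ at bounded distance, the second at least one unit of time later than the first. One applies the parabolic Harnack inequality along the segment joining them.

\begin{lemma}\label{lem:unif}
The function $c^*$ is bounded, and the limits of $U_e$ as $z\to\pm\infty$ are uniform in $e$.
\end{lemma}

\begin{proof}
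The function $(U_e-s_0)_+$ in case (B), and the positive parts of the fronts of (R3) in case (M), are subsolutions of $\partial_tu=\A u+Cu$ which vanish in a half-space at $t=0$. Comparison with $e^{-x\cdot e+C't}\psi^0_e$ bounds their speeds.

Let $e_n\to e$ and $c^*(e_n)\to c_\infty$. Shifts of the $U_{e_n}$ converge, up to subsequences, to a nonincreasing profile with speed $c_\infty$, whose limits at $\pm\infty$ are periodic steady states. By monotonicity, it suffices to find shifts for which these limits are $0$ and $1$. A periodic steady state along which $f\ge0$ is constant, by the maximum principle. In case (M) it is therefore $0$ or $1$, and no shift is needed.

In case (B), first shift so that $\max_yU_{e_n}(0,y)=s_0/2$. Since $f\le0$ below $s_0$, comparison with $Ce^{-\gamma z}\psi^0_{\gamma e_n}+\e$, for a small fixed $\gamma$ and $\e\to0$, gives $U_{e_n}\le Ce^{-\gamma z}$ for $z\ge0$. Applying (R2) to the limit, we get $c_\infty\le c^*(e)$.

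Next shift so that $\min_yU_{e_n}(0,y)=(1+S)/2$. The limit $V$ tends to $1$ at $-\infty$, and it is a supersolution for the speed $c^*(e)$. Suppose that $V(+\infty,\cdot)\not\equiv0$, so that $\inf V>0$. If $U_e(\cdot+s,\cdot)\le V$ for $z\ge0$, the same holds for $z\le0$, by \eqref{f} and comparison with $\e e^{-\gamma z}\psi^0_{\gamma e}$. The inequality thus holds everywhere for large $s$. Whenever it holds, it is strict, and so it persists for $z\ge0$ when $s$ is slightly decreased. Hence it holds for all $s$, and $V\equiv1$, a contradiction.
\end{proof}

We call a direction $e$ {\em steep} if $k(\lambda e)<c^*(e)\lambda$ for some $\lambda>0$. In that case we let $\lambda$ be the largest root of $k(\lambda e)=c^*(e)\lambda$, and we set
\[
\mu:=\lambda e,\qquad \Theta(\theta,y):=U_e(-\theta/\lambda,y),\qquad \Q_\mu:=\Q_{\mu,k(\mu)},\qquad \kappa:=\mu\cdot\nabla k(\mu)-k(\mu)>0 .
\]
Then $\Q_\mu\Theta=f(y,\Theta)$. The properties of $k$ give $c\le\lambda\le C$; for the lower bound, use $k\le k_0$ if $r\le0$, and $\min k>0$ otherwise. The functions $E_b:=e^{b\theta}\psi_{b\mu}(y)$ satisfy
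\begin{equation}\label{d}
(\Q_\mu-r)E_b=d(b)E_b,\qquad d(b):=bk(\mu)-k(b\mu),\qquad d(1)=0,\quad d'(1)=-\kappa,
\end{equation}
and $-C\le d''\le-c$ on bounded intervals. If $r\le0$, then every direction is steep and $d(0)\ge0$, whence $\kappa\ge c$. Otherwise $\kappa$ may be arbitrarily small.

The following maximum principle is uniform as $\kappa\to0$. Fix $\beta\in(0,1]$. Suppose that $Z=O(e^{b\theta})$ at $-\infty$ for all $b<1$, that $Z\le0$ at $\theta=\theta_0$, and that $(\Q_\mu-r)Z\le Me^{(1+\beta)\theta}$ wherever $\theta<\theta_0$ and $Z>0$. Then
\begin{equation}\label{MP}
Z\le CMe^{\beta\theta_0}e^\theta\quad\text{for }\theta\le\theta_0 .
\end{equation}
Indeed $d(1+\beta)\le-c\beta^2$, so $B:=C_1M(C_2e^{\beta\theta_0}E_1-E_{1+\beta})$ is a nonnegative supersolution for suitable $C_1,C_2$. If $b<1$ and $d(b)>0$, the quotient $(Z-B)/E_b$ vanishes at $-\infty$ and cannot have a positive maximum.

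\begin{lemma}\label{lem:tail}
There is $\beta\in(0,\alpha]$ such that, for every steep $e$ and some $a=a(e)\in[c,C]$, the function $Z:=\Theta-aE_1$ satisfies
\[
|Z|+|\nabla_{\theta,y}Z|+|\nabla_{\theta,y}Z_\theta|\le Ce^{(1+\beta)\theta}\quad\text{for }\theta\le0 .
\]
Moreover, $\nabla_{\theta,y}\Theta$ and $\nabla_{\theta,y}\Theta_\theta$ are uniformly bounded, and $\Theta_\theta\ge c_\ell\, e^\theta$ for $\theta\le\ell$.
\end{lemma}

\begin{proof}
We first show that $\Theta=O(e^{b\theta})$ for all $b<1$, with a constant that may depend on $e$. Take $b$ close to $1$, so that $d(b)>0$. For small $\sigma>0$, the function $E_b$ is a strict supersolution for the potential $r+\sigma$, also at slightly smaller speeds. Furthermore $f(y,s)\le(r+\sigma)s$ for small $s\ge0$. In case (M), we compare $E_b$ with the fronts of (R3), which are negative far ahead, and pass to the limit. In case (B), we have seen that $\Theta=o(E_{b_0})$ for some small $b_0>0$. Since $d(b_0)>0$, we can compare $\Theta$ with $CE_b+\e E_{b_0}$ and let $\e\to0$.

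Since $|(\Q_\mu-r)\Theta|\le C\Theta^{1+\alpha}$, it follows from \eqref{MP} that $n:=\Theta/E_1$ is bounded near $-\infty$. Put $X(\theta_0):=e^{\theta_0}\sup_{\theta\le\theta_0}n$. A second application of \eqref{MP} gives
\[
X(\theta_0)\le C\max_y\Theta(\theta_0,y)+CX(\theta_0)^{1+\alpha}.
\]
The function $X$ is continuous and vanishes at $-\infty$. Owing to Lemma \ref{lem:unif}, we deduce that $X(\theta_0)\le2C\max_y\Theta(\theta_0,y)$ for $\theta_0\le-L$, with $L$ independent of $e$. In particular $n\le C$.

Let $n_j^+$ and $n_j^-$ be the maximum and minimum of $n$ on $\{\theta=-j\}$, $j\ge L$. By the above and \eqref{H}, $\sup_{\theta\le-j}n\le Cn_j^-$. Thus \eqref{MP} yields
\[
n_j^-(1-Ce^{-\alpha j})\le n\le n_j^+(1+Ce^{-\alpha j})\quad\text{for }\theta\le-j .
\]
Apply \eqref{H} near $\theta=-j-2$ to the two nonnegative differences, multiplied by $e^jE_1$. We find
\[
n_{j+2}^+-n_{j+2}^-\le(1-c)(n_j^+-n_j^-)+Ce^{-\alpha j}.
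\]
Hence $n$ converges exponentially, and uniformly in $e$, to a constant $a$. Taking $j$ large and fixed and using \eqref{H}, we get $a\ge c$.

The Schauder estimates for the front and for its time derivative bound $n$ and $n_\theta$ in $C^{1+\alpha/2}$ for $\theta\le0$. The decay of the derivatives follows by interpolation. The last statement follows from the same estimates and from \eqref{H} applied to $\Theta_\theta$.
\end{proof}

Let $h$ and $g$ be the support function and the gauge of $\W$, so that $h\le c^*$ on $S^{N-1}$ and $t\W=\{g\le t\}$. Put $p_*:=2\max\{|p|:h(p)\le1\}$. Fix $\gamma>0$ so small that, for all steep $e$, all $\gamma'\in[\gamma/2,\gamma]$ and all $\omega\ge\lambda/p_*$,
\begin{equation}\label{G}
\Q_{\mu,\omega}\big(e^{\gamma'\theta}\psi^0_{\gamma'\mu}\big)=\big(\gamma'\omega-k_0(\gamma'\mu)\big)e^{\gamma'\theta}\psi^0_{\gamma'\mu}\ge c\,e^{\gamma'\theta}.
\end{equation}
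The value $\omega=k(\mu)$ is admissible here. The next lemma is proved in the appendix. Its main point is that $C$ does not depend on $\kappa$.

\begin{lemma}\label{lem:lip}
If $e,e'$ are steep, and primes denote the objects associated with $e'$, then
\[
|\mu-\mu'|\le C|e-e'|,\qquad |\Theta-\Theta'|+|D_\mu(\Theta-\Theta')|\le C|e-e'|\min\{e^\theta,e^{\gamma\theta/2}\}.
\]
\end{lemma}

\section{Subset of spreading}\label{sec:sub}

In this section $u$ is an invading solution. It is enough to consider levels $\eta\in(S,1)$. We extend $f$ by $r(x)s$ for $s<0$.

\subsection{The general sufficient condition}

The function $\Phi$ below is a candidate for the arrival time of the level $\eta$.

\begin{proposition}\label{pro:glue}
There exist $K,\delta_0>0$ with the following property. Let $\Omega\subset\R^N$ be open and set $\Omega^+:=\{\dist(\cdot,\Omega)\le3\sqrt N\}$. Let $\Phi\in C^1(\Omega^+)$ tend to $+\infty$ at infinity, and let $\delta:\Omega^+\to(0,\delta_0]$ be continuous. Write $p:=\nabla\Phi$, $e:=p/|p|$ and $\kappa:=\kappa(e)$. Assume that:
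\begin{itemize}
\item[(a)] in $\Omega^+$, $e$ is steep, $|p|\le p_*$, $\ c^*(e)|p|\ge1+K\delta$, $\ \kappa^2\ge K\delta$ and $\Phi\ge K/\delta$;
\item[(b)] if $x,x'\in\Omega^+$ and $|x-x'|\le3\sqrt N$, then
\[|p(x')-p(x)|\le\delta(x)\kappa(x)/K,\qquad|\delta(x')-\delta(x)|\le\delta(x)^2/K;\]
\item[(c)] if $x\in\partial\Omega$, then $u(t',x')\ge\eta$ for $|x'-x|\le K/\delta(x)$ and $t'\ge\Phi(x)-K/\delta(x)$.
\end{itemize}
Then $u(t,x)\ge\eta$ for $x\in\Omega$ and $t\ge\Phi(x)+K\log(1/\delta(x))$.
\end{proposition}

\begin{proof}
The constants $c,C$ below do not depend on $K$, and $\delta_0$ is chosen after $K$.

{\em Step 1. Truncated fronts.} Freeze $p$ and $\delta$ satisfying (a), and put $\omega:=\lambda/|p|$. Then $cK\delta\le k(\mu)-\omega\le C$. Let $\zeta(\theta)$ be a smooth cut-off, equal to $1$ for $\theta\le-1$ and to $0$ for $\theta\ge0$. Define
\[
w:=\zeta\,\partial_b^2E_b|_{b=1}+(1-\zeta)e^{\gamma\theta}\psi^0_{\gamma\mu},\qquad V:=\Theta-\delta w,\qquad
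\varpi(\theta):=\begin{cases}(1+\kappa|\theta|)e^\theta&\text{if }\theta\le0,\\ e^{\gamma\theta}&\text{if }\theta\ge0.\end{cases}
\]
For $\theta\le-1$ we have $w=(\theta^2+O(|\theta|))E_1$ and $w_\theta-w=(2\theta+O(1))E_1$. Differentiating \eqref{d} twice in $b$ gives $(\Q_\mu-r)w=(2\kappa|\theta|+O(1))E_1$ there.

Given a constant $L'>0$, we claim that, for $K$ large,
\begin{equation}\label{res}
\Q_{\mu,\omega}V-f(y,V)\le-c\,\delta\varpi+CV_-\qquad\text{wherever $\theta\le L'$ or $V\ge S$},
\end{equation}
where $V_-:=\max\{-V,0\}$. If $\theta\ge L'$ and $V\ge S$, this follows from \eqref{f}, \eqref{G} and $\Theta_\theta>0$.

For $\theta\le L'$ we have $|f(y,\Theta)-f(y,V)-\delta rw|\le C\delta|w|(\Theta+|V|)^\alpha\le C\delta e^\theta$. So the left-hand side of \eqref{res} is at most
\[
\delta(C-c\kappa|\theta|)e^\theta-(k(\mu)-\omega)V_\theta .
\]
By Lemma \ref{lem:tail}, there is a small constant $\e_1$ such that $V_\theta\ge ce^\theta$ where $\delta\theta^2\le\e_1$. There the last term absorbs $C\delta e^\theta$ if $K$ is large. Where $\delta\theta^2\ge\e_1$, we have $\kappa|\theta|\ge\sqrt{K\e_1}$, so $C\delta e^\theta$ is absorbed by $c\delta\kappa|\theta|e^\theta$. In this region, for $\delta_0$ small,
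\[V_\theta-V\ge c\delta|\theta|e^\theta-Ce^{(1+\beta)\theta}\ge0,\]
whence $-(k(\mu)-\omega)V_\theta\le CV_-$. This proves \eqref{res}.

{\em Step 2. Gluing.} Let $(\varphi(\cdot-j))_{j\in\Z^N}$ be a smooth partition of unity, with $\varphi\ge0$ supported in $(-1,1)^N$. An index $j$ indicates the objects of Step 1 associated with $p(j)$ and $\delta(j)$. For $x\in\overline\Omega$, set
\[
\theta_j:=\omega_j\big(t-\Phi(j)-p_j\cdot(x-j)\big),\qquad v_j(t,x):=V_j(\theta_j,x),\qquad v:=\sum_j\varphi(x-j)\,v_j .
\]
Only the indices with $|x-j|\le\sqrt N$ matter. For these, $\theta_j=\omega_j(\tau+O(\delta))$, where $\tau:=t-\Phi(x)$. Choose $C_*$ so large that all these $v_j$ are negative when $\tau$ equals
\[
\tau_-:=-C_*\delta(x)^{-1/2}\qquad\text{or}\qquad\tau_+:=C_*\log(1/\delta(x)).
\]
By Lemma \ref{lem:unif}, there is a constant $\tau_1>0$ such that they all exceed $\eta$ when $\tau=\tau_1$. We fix $L'$ so that $\theta_j\le L'$ for $\tau\le\tau_1$.

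Take two such indices $i,j$. By (b) and Lemma \ref{lem:lip},
\[
|\mu_i-\mu_j|+|\omega_i-\omega_j|+|\kappa_i-\kappa_j|\le C\delta\kappa/K,\qquad|\theta_i-\theta_j|\le C(1+|\theta_j|)\delta\kappa/K .
\]
In the band $\tau_-\le\tau\le\tau_+$, the last quantity is small and $\delta\theta_j^2\le C$. Also $\sqrt\delta\le\kappa$. Lemmas \ref{lem:tail} and \ref{lem:lip} therefore give, in this band,
\begin{equation}\label{close}
|v_i-v_j|+|\nabla(v_i-v_j)|\le CK^{-1}\delta\,\varpi ,
\end{equation}
where all the weights $\varpi_j(\theta_j)$ are comparable and are denoted by $\varpi$.

If $v\ge\eta$, then some $v_i\ge\eta$, and so $\delta\varpi\le C$. By \eqref{close}, all the $v_j$ are then at least $S$, for $K$ large. Thus \eqref{res} applies to each $v_j$ on the set
\[\{\tau_-\le\tau\le\tau_1,\ v\ge0\}\cup\{\tau_1\le\tau\le\tau_+,\ v\ge\eta\}.\]
On this set $(v_j)_-\le|v_j-v|$. The derivatives of the partition of unity sum to zero, and $f$ is Lipschitz continuous. Hence \eqref{res} and \eqref{close} yield there
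\[
\partial_tv-\A v-f(x,v)\le(-c+C/K)\,\delta\varpi<0 .
\]
Define $\underline u$ to be $0$, $\max\{v,0\}$, $\max\{v,\eta\}$ and $\eta$, respectively, on the four intervals of $\tau$ separated by $\tau_-$, $\tau_1$, $\tau_+$. It is a continuous generalised subsolution in $\R\times\Omega$. Because $\Phi\ge K/\delta$, it vanishes near $t=0$, and it has bounded support on bounded time intervals.

{\em Step 3. The boundary.} It remains to check that $u\ge\underline u$ for $x\in\partial\Omega$ and $\tau\ge\tau_-$. Put $\ell:=1/\delta(x)$. Consider the box $\{|x'-x|_\infty\le\ell,\ t-C_1\ell\le t'\le t\}$ and the front
\[\Theta_j\big(\ell+k(\mu_j)(t'-t)-\mu_j\cdot(x'-x),x'\big).\]
We fix $C_1$ so that this front is below $\eta$ at the bottom of the box. By (c), $u\ge\eta$ in the box if $K$ is large. By \eqref{f}, the front minus $u$ is a subsolution of $\partial_t-\A$ wherever it is positive. It is thus bounded by the sum, over the $2N$ vectors $\nu$ of a small length $\gamma'$ parallel to the axes, of the solutions
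\[C\exp\big(-\nu\cdot(x'-x)-\gamma'\ell+k_0(\nu)(t'-t+C_1\ell)\big)\,\psi^0_\nu(x').\]
Since $k_0(\nu)\le C\gamma'^2$, we get $u(t,x)\ge\Theta_j(\ell,x)-Ce^{-c\ell}$.

On the other hand, $v_j(t,x)\le\Theta_j(\ell,x)-c\delta$ in the band. For $\theta_j\ge0$, this holds because $\theta_j\le\ell$ and $w\ge c$. For $\theta_j\le0$, it holds because $v_j\le\Theta_j(0,x)+C\delta\le\Theta_j(1,x)-c$. So $u\ge\underline u$ on $\partial\Omega$, and the comparison principle concludes the proof.
\end{proof}

\subsection{Application of the general result}

The directions which are not steep will be handled through an auxiliary convex body $\W_0$, with support function $h_0$ and gauge $g_0$.

If $r\le0$, we let $\W_0$ be the ball of radius $\frac12\inf c^*$ centred at $0$. Otherwise we set $\W_0:=\{k^*\le0\}$, where $k^*$ is the Legendre transform of $k$; then $h_0(e)=\min_{\lambda>0}k(\lambda e)/\lambda$. In both cases $\W_0$ is smooth and uniformly convex, and contains $0$ in its interior. Hence $h_0^2$ is uniformly convex. Moreover,
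\begin{equation}\label{gap}
h(p)=1,\ \ h_0(p)<1\quad\Longrightarrow\quad e=p/|p|\text{ is steep and }\ \kappa(e)^2\ge c\,(1-h_0(p)^2).
\end{equation}
This is clear if $r\le0$. Otherwise $c^*(e)-h_0(e)\ge(1-h_0(p))/|p|$. The minimum of the uniformly convex function $s\mapsto k(se)-c^*(e)s$ is at least $-C\kappa^2$ and at most $-c\,(c^*(e)-h_0(e))$, which gives \eqref{gap}.

\begin{lemma}\label{lem:lin}
There is $C$ such that $u(t,x)\ge\eta$ for $t\ge g_0(x)+C\sqrt{|x|}+C$.
\end{lemma}

\begin{proof}
If $r\le0$, this follows from (R1). Let $r\ge0$, $r\not\equiv0$, and let $|x|$ be large. Put $T:=g_0(x)+\sqrt{g_0(x)}$ and $v:=x/T$. By convexity, $k^*(v)\le-cT^{-1/2}$. Let $\mu$ solve $\nabla k(\mu)=v$, and set
\[
E(t,y):=e^{-\mu\cdot(y-vt)}\psi_\mu(y),\qquad X(t,y):=y-vt-\nabla_\mu\log\psi_\mu(y).
\]
Differentiating the eigenvalue problem in $\mu$ shows that $E$ and the $EX_i$ solve $(\partial_t-\A-r)Z=k^*(v)Z$. Thus, for $C_1$ large,
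\[V:=e^{-C_2\sqrt T}E\,\big(C_1(2T-t)-|X|^2\big)\]
is a subsolution of this linear equation. For $0\le t\le T$, it is positive only where $|y-vt|\le C\sqrt T$, and it is at most $e^{-\sqrt T}$ if $C_2$ is large. Hence $V_+$ is a subsolution of \eqref{eq}. By (R1), $u(t_1,\cdot)\ge V_+(0,\cdot)$ for some $t_1\le C\sqrt T$. Therefore $u(t_1+T,x)\ge e^{-C\sqrt T}$.

Since $\min k>0$, in a large ball there is a Dirichlet principal eigenfunction $\phi$ with $(\A+r)\phi=2\sigma\phi$ and $\sigma>0$. We extend it by $0$. The function $\e e^{\sigma t}\phi$ is a subsolution as long as $\e e^{\sigma t}$ is below some $\e_0$. By Harnack's inequality, $u$ therefore exceeds $\e_0\phi(\cdot-z)$ at a time at most $T+C\sqrt T$, where $z$ is a lattice point nearest to $x$.

The solution starting from $\e_0\phi$ increases to a positive steady state. Letting $\e$ grow from $0$ to $\e_0$, we see that this state lies above all the lattice translates of $\e_0\phi$. Its infimum is thus positive. Passing to a limit of translates at which the infimum is attained, we infer from (M) and the strong maximum principle that it equals $1$. Hence $u(\cdot,x)\ge\eta$ after a further bounded time.
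\end{proof}

\begin{proof}[Proof of the inner bounds in Theorem \ref{thm:rate}]
Let $M\ge K+2$ be large and let $\delta$ be a small constant. Define
\[
s(p):=1-M\delta-h_0(p)^2,\qquad \Phi_0(x):=\max\Big\{p\cdot x+\frac M\delta\sqrt{s(p)}\ :\ h(p)\le1,\ s(p)\ge0\Big\}.
\]
Then $c|x|\le\Phi_0\le g+M/\delta$. The maximiser $p(x)$ is unique, and it equals $\nabla\Phi_0(x)$.

We have $D^2\sqrt s\le-cI/\sqrt s$. Let $p,p'$ be the maximisers at two points with $|x-x'|\le3\sqrt N$. The optimality conditions give
\[|p-p'|\le C\frac\delta M\max_{[p,p']}\sqrt s\le C\frac\delta M\sqrt{s(p)+|p-p'|}.\]
If $h(p)=1$, then \eqref{gap} gives $\kappa^2\ge c(s(p)+M\delta)$, and it follows that
\begin{equation}\label{Dp}
\kappa^2\ge cM\delta,\qquad|p-p'|\le C\delta\kappa/M .
\end{equation}

On the set $I:=\{x:h(p(x))<1\}$, which contains $0$, concavity shows that the constraint $h\le1$ can be dropped. So $\Phi_0\ge\sqrt{1-M\delta}\,g_0$ on $I$. Put
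\[
\Omega:=\{\dist(\cdot,I)>3\sqrt N+1\},\qquad \Phi:=(1+2M\delta)\Phi_0+M'/\delta .
\]
Since $h\le c^*$, hypotheses (a) and (b) follow from \eqref{Dp} if $M$ is large and $M'\ge K$. If $x\notin\Omega$ and $|x'-x|\le K/\delta$, then
\[
g_0(x')+C\sqrt{|x'|}+C\le(1+\delta)g_0(x')+C/\delta\le\Phi(x)-K/\delta,
\]
provided that $M'$ is large, independently of $\delta$. By Lemma \ref{lem:lin}, the property in (c) holds at every $x\notin\Omega$. Combining this with Proposition \ref{pro:glue}, we obtain, for all small $\delta$ and all $x$,
\[
u(t,x)\ge\eta\qquad\text{if}\quad t\ge(1+2M\delta)g(x)+C/\delta .
\]
The choice $\delta=t^{-1/2}$ gives the first inclusion of the theorem.

Suppose now that $r\le0$ and that $\partial\W$ is $C^{1,1}$. Then $\kappa\ge c$, $h(\nabla g)=1$ and $|D^2g|\le C/g$. Take
\[
\Omega:=\{g>R\},\qquad\Phi:=g+M\log g+t_0,\qquad\delta:=M/(Kg).
\]
Conditions (a) and (b) hold if first $M$, and then $R$, are large. Condition (c) holds for large $t_0$, because $u$ is invading. Hence $u(t,x)\ge\eta$ for $x\in\Omega$ and $t\ge g(x)+C\log g(x)$, which is the logarithmic bound.
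\end{proof}

\section{Superset of spreading}\label{sec:super}

\begin{proof}[Proof of the outer bound in Theorem \ref{thm:rate}]
We make the comparison used in \cite[Section 3]{R} uniform in the direction. The function $u(1,\cdot)$ has Gaussian decay, and its maximum is less than $1$. By \eqref{H}, $U_e(z,\cdot)\ge ce^{-Cz}$ for $z\ge0$. Together with Lemma \ref{lem:unif}, this shows that a shift of $U_e$, independent of $e$, lies above $u(1,\cdot)$. Therefore
\begin{equation}\label{up}
u(t,x)\le U_e\big(x\cdot e-c^*(e)(t+C_1),x\big)\qquad\text{for all }t\ge1,\ x\in\R^N,\ e\in S^{N-1}.
\end{equation}
If $x\notin(t+C)\W$, then $x\cdot e>c^*(e)(t+C)$ for some $e$. For $C$ large, Lemma \ref{lem:unif} and $\inf c^*>0$ then give $u(t,x)<\eta$.
\end{proof}

\section{Media with a power-like delay}\label{sec:ex}

This section is devoted to Theorem \ref{thm:ex}. Apart from $c^*$ and $\W$, its notation is independent of the previous ones. We call $\ii_1,\ii_2$ the first two vectors of the canonical basis.

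\subsection{The medium and its fronts}

Let $b$ be a smooth function with $b=1$ in $(-\infty,-1]$, $b>-1$ in $(-\infty,0)$ and $b=-1$ in $[0,+\infty)$. Let $U$ decrease from $1$ to $0$ and satisfy $U''=bU'$. Let $\omega(\xi)$ be the probability density proportional to $\exp\int_0^\xi(1+2b)$. Fix $\zeta\in C_c^\infty(-3,-2)$ with $\int\zeta^2\omega=1$.

Given $L\in\mathbb N$, weights $a_k\ge0$ for $k\in\{1/L,2/L,\dots,L\}$, and a small $\e$ such that $1/(2\pi L\e^2)\in\mathbb N$, define
\[
f(x,U(\xi)):=|U'(\xi)|\,\big(1+b(\xi)+\e G\big),\qquad G:=\zeta(\xi)\sum_k\sqrt{a_k}\cos k\theta,\qquad\theta:=\frac{x_1-\xi}{\e^2}.
\]
Then $f$ is smooth and $1$-periodic. It vanishes for $u\le U(0)$, it is positive for $U(0)<u<1$, and it equals $2(1-u)$ near $u=1$. So it is a combustion term. The constants $C$ below may depend on $L$ and on a bound for the $a_k$, but not on $\e$.

A function $T(x,\xi)$ with $T_\xi<0$ defines a function $u$ through $u(T(x,\xi),x)=U(\xi)$. Put $n:=-\nabla T/T_\xi$ and $\Delta_nT:=\Delta T+2n\cdot\nabla T_\xi+|n|^2T_{\xi\xi}$. By the chain rule, $\partial_tu-\Delta u-f$ is a positive multiple of
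\[
F[T]:=1+\Delta_nT+T_\xi\big(1+\e G-b(|n|^2-1)\big).
\]
We look for fronts of the form $T=(x\cdot e-\xi+\chi(\theta,\xi))/c$, with $\chi$ periodic in $\theta$ of period $2\pi L$. Write $P:=|e-\ii_1|/\e$ and $Q:=P^2$. In the variables $(\theta,\xi)$, the derivative in $\xi$ at fixed $x$ is $\hd:=\partial_\xi-\e^{-2}\partial_\theta$. The operator $D:=\nabla_x+e\,\hd$ has two components, one along $e$ and one orthogonal to it:
\[
D_\parallel=\partial_\xi-\tfrac12Q\,\partial_\theta,\qquad D_\perp=\e^{-1}P\sqrt{1-\e^2Q/4}\ \partial_\theta .
\]
With $\rho:=-\hd\chi$ and $\nu:=n-e=D\chi/(1+\rho)$, a computation gives
\begin{gather}
cF[T]=c-1+\mathcal L\chi-\mathcal N(\chi),\label{cell}\\
\mathcal L:=D^2+\hd+2bD_\parallel=\e^{-2}(Q\partial_\theta^2-\partial_\theta)-Q\partial_\theta(\partial_\xi+b)+\partial_\xi^2+(1+2b)\partial_\xi,\notag\\
\mathcal N(\chi):=\e G(1+\rho)+2\nu\cdot D\rho+|\nu|^2\hd\rho-b\,\nu\cdot D\chi .\notag
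\end{gather}

\begin{lemma}\label{lem:speed}
The speed $c^*(e)$ depends on $e$ only through $P$, and uniformly in $e$,
\begin{equation}\label{speed}
c^*(e)=1-\frac{\e^2}2\sum_k\frac{a_k}{1+k^2P^4}+O(\e^3).
\end{equation}
Moreover, let $\mathcal D$ be a small complex disc centred at some $P_0>0$. For small $\e$, the speed and the function $\chi$ of the front extend holomorphically to $P\in\mathcal D$, continuously with respect to $(a_k)$. On $\mathcal D$, both \eqref{speed} and the following bounds hold:
\begin{equation}\label{bounds}
\begin{gathered}
|\chi|\le C\e^2(1+|\xi|),\qquad|\chi_\xi|+\e^{-1}|\chi_\theta|+|D\chi|\le C\e^2,\\
|\rho|+|D_\parallel\rho|\le C\e,\qquad|D_\perp\rho|\le C,\qquad|\hd\rho|\le C/\e .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds by symmetry. Denote by $\langle\cdot\rangle$ the mean in $\theta$. Let $w$ be the periodic solution of $Qw_\theta-w=G$. Then
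\[\langle Gw\rangle=-\langle w^2\rangle,\qquad\langle w^2\rangle=\frac{\zeta^2}2\sum_k\frac{a_k}{1+k^2Q^2}.\]
Define $\chi^1,\chi^2$, with zero mean, and $\chi^0(\xi)$, with $\chi^0(0)=0$ and bounded derivative, by
\[
\chi^1_\theta=w,\qquad Q\chi^2_{\theta\theta}-\chi^2_\theta=Gw+2Qww_\theta+\langle w^2\rangle,\qquad
\frac{(\omega\,\chi^0_\xi)_\xi}\omega=\int\langle w^2\rangle\,\omega-\langle w^2\rangle .
\]
The functions $\chi^1,\chi^2$ and their derivatives are $O(1/(1+Q))$. Put
\[\bar\chi:=\e^2\chi^0+\e^3\chi^1+\e^4\chi^2,\qquad\bar c:=1-\e^2\int\langle w^2\rangle\,\omega .\]
Then $\bar\chi$ satisfies \eqref{bounds} uniformly in $Q\in[0,4\e^{-2}]$, and
\[
\rho=\e w+O(\e^2),\qquad\nu\cdot D\rho=\e^2Qww_\theta+O(\e^3),\qquad\mathcal N(\bar\chi)=\e G+\e^2(Gw+2Qww_\theta)+O(\e^3).
\]
Hence the right-hand side of \eqref{cell} at $(\bar\chi,\bar c)$ is $O(\e^3)$. Replacing $\bar c$ by $\bar c\pm C\e^3$ gives a supersolution and a subsolution, and \eqref{speed} follows from (R2).

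For $P\in\mathcal D$ we solve \eqref{cell} exactly. Expand functions in Fourier series, $Z=\sum_{k\in\Z/L}Z_k(\xi)e^{ik\theta}$. We use the Banach algebra with norm $\sum_k\|Z_k\|_\infty$; the above estimates on $\bar\chi$ remain valid in it. For a correction $(\chi,c)$ with $\chi_0(0)=0$, set
\[
X:=|c|+\|\chi_0'\|_\infty+\|\chi_0''\|_\infty+\sum_{k\ne0}\Big(\|\chi_k''\|_\infty+\frac{|k|}\e\|\chi_k'\|_\infty+\frac{k^2}{\e^2}\|\chi_k\|_\infty\Big).
\]
The map $(\chi,c)\mapsto c+\mathcal L\chi$ has an inverse, from the algebra to this space, which is bounded independently of $\e$. Indeed, on the mode $0$ it reads $c+(\omega\chi_0')'/\omega$, and it is inverted by integrating against $\omega$. On a mode $k\ne0$, it is a perturbation of relative size $O(\e)$ of $\partial_\xi^2-z$, where $z:=\e^{-2}(k^2Q+ik)$. Both $\mathrm{Re}\,z$ and $|z|$ are comparable to $k^2/\e^2$, so the Green function $e^{-\sqrt z|\xi|}/(2\sqrt z)$ gives the bound.

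A correction of norm $X$ changes
\[
\rho\text{ and }D_\parallel\chi\text{ by }O(X),\qquad D_\perp\chi\text{ by }O(\e X),\qquad D\rho\text{ by }O(X/\e),\qquad\hd\rho\text{ by }O(X/\e^2).
\]
So \eqref{bounds} persists in a ball of radius $C\e^3$ around $\bar\chi$. We split $\nu\cdot D\rho=\nu_\parallel D_\parallel\rho+\nu_\perp D_\perp\rho$. The same estimates then show that $\mathcal N$ has Lipschitz constant $O(\e)$ in that ball. The contraction principle gives a solution at distance $O(\e^3)$ from $(\bar\chi,\bar c)$, holomorphic in $P$ and continuous in $(a_k)$. For real $P$ it defines a pulsating front, so its speed is $c^*(e)$.
\end{proof}

\subsection{A flat contact}

\begin{lemma}\label{lem:design}
For $P_0>0$ small, there exist $v'>0$, $h\in\R$ and a continuous function $\varrho$, with $0<\varrho(k)\le C\min\{k^{-1/2},k^{-3/2}\}$, such that for $P\ge0$,
\[
\Psi(P):=\frac{(P-P_0)^{2m}}{(P+1)(P+P_0)^{2m-3}}=P^2-v'P-h-\int_0^\infty\frac{\varrho(k)\,dk}{1+k^2P^4}.
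\]
\end{lemma}

\begin{proof}
Let $P^2-v'P-h$ be the polynomial part of $\Psi$, and put $B:=P^2-v'P-h-\Psi$. We have
\[\Psi=P^2-P+1-\frac1{P+1}+H,\qquad H(P):=\frac{P_0^3\,H_0(P/P_0)}{P+1},\qquad H_0(z):=\frac{(z-1)^{2m}}{(z+1)^{2m-3}}-z^3 .\]
The rational function $H_0$ has quadratic growth, and its only pole is $-1$. Hence $H=O(P_0|P|)$ for $|P|\ge2$, and $H'=O(P_0)$ for $|P|\le3$, $|\arg P|\le\pi/4$.

The first bound controls the Laurent expansion of $H$ at infinity, and gives $v'=1+O(P_0)>0$. Since $H(0)$ is real, the two bounds give
\[
-\mathrm{Im}\,B(se^{i\pi/4})=\frac{s}{\sqrt2\,|1+se^{i\pi/4}|^2}+O\Big(\frac{P_0\,s}{1+s^2}\Big)>0\qquad\text{for }s>0 .
\]
The function $z\mapsto B(z^{1/4})$ is bounded and holomorphic in $\mathbb C\setminus(-\infty,0]$, and it vanishes at infinity. Cauchy's formula yields the result, with $\varrho(k)=-\frac2{\pi k}\,\mathrm{Im}\,B(k^{-1/2}e^{i\pi/4})$.
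\end{proof}

Fix such a $P_0$, and set $v:=(1+\e^2h/2)\,\ii_1+(\e v'/2)\,\ii_2$. Let $e(P)$ be the unit vector $\cos\varphi\,\ii_1+\sin\varphi\,\ii_2$, $\varphi\in[0,\pi]$, which corresponds to $P$.

\begin{lemma}\label{lem:flat}
For a suitable $L$ and all small admissible $\e$, there are uniformly bounded weights $a_k>0$ such that $c^*(e)\ge v\cdot e$ for all $e\in S^{N-1}$, and $c^*(e(P))-v\cdot e(P)$ vanishes to order $2m$ at $P_0$. In particular, $v\in\partial\W$.
\end{lemma}

\begin{proof}
The functions $k\mapsto\partial_P^j(1+k^2P^4)^{-1}|_{P=P_0}$, $0\le j<2m$, have poles of different orders, so they are linearly independent. Hence there are $\varrho_i\in C_c(0,\infty)$ such that the functions $B_i(P):=\int\varrho_i(k)(1+k^2P^4)^{-1}dk$ satisfy $B_i^{(j)}(P_0)=\delta_{ij}$ for $0\le i,j<2m$.

For $s$ in a small ball of $\R^{2m}$, take $a_k:=L^{-1}(\varrho+\sum_is_i\varrho_i)(k)>0$. By \eqref{speed},
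\[
\Xi(P):=2\e^{-2}\big(c^*(e(P))-v\cdot e(P)\big)=P^2\Big(1+\frac{\e^2h}2\Big)-v'P\sqrt{1-\frac{\e^2P^2}4}-h-\sum_k\frac{a_k}{1+k^2P^4}+O(\e).
\]
The last sum is a Riemann sum, which converges as $L\to\infty$ uniformly in $P\in[0,\infty)\cup\mathcal D$. Thus $\Xi=\Psi-\sum_is_iB_i+E_s$, where, for any given $\sigma>0$,
\[|E_s|\le\sigma\ \text{ in }\mathcal D,\qquad E_s\ge-\sigma(1+P^2)\ \text{ in }[0,2/\e],\]
provided that $L$ is large and then $\e$ is small.

By Cauchy's estimates and Brouwer's theorem, the system $s_j=E_s^{(j)}(P_0)$, $0\le j<2m$, has a solution with $|s|\le C\sigma$, where $C$ is independent of $L$. For this $s$, the first $2m$ Taylor coefficients of $\Xi$ at $P_0$ vanish. If $\sigma$ is small, then $\Xi^{(2m)}>0$ in a fixed neighbourhood of $P_0$, so that $\Xi\ge0$ there. Outside this neighbourhood, $\Psi/(1+P^2)$ has a positive infimum, so that $\Xi>0$. Finally, among the directions with a given $P$, the product $v\cdot e$ is largest at $e(P)$, because $v'>0$.
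\end{proof}

\subsection{The delay}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Take the medium of Lemma \ref{lem:flat}. We use the coordinates $s,y$ defined by $(x_1,x_2)=s(v_1,v_2)+(0,y)$. The fronts with $P$ close to $P_0$ can be parametrised by $p:=e(P)\cdot\ii_2/c^*(e(P))$, and $dp/dP$ is comparable to $\e$. Let $p_0$ correspond to $P_0$. The fronts then read
\[
T_p=(1-R(p))\,s+py+Y_p(x_1,\xi),\qquad Y_p:=\frac{\chi-\xi}{c^*},\qquad R(p):=1-\frac{v\cdot e}{c^*(e)},
\]
and $0\le R(p)\le C_\e|p-p_0|^{2m}$. By Lemma \ref{lem:speed} and Cauchy's estimates,
\begin{equation}\label{Yp}
|\partial_pY_p|\le C\e(1+|\xi|),\qquad|(\nabla+n\partial_\xi)\partial_pY_p|\le C\e .
\end{equation}
Here and below, $\partial_\xi$ is taken at fixed $x$.

Let $a,c_1>0$ be small, let $\ell$ be large, and put $\sigma:=c_1\ell^{-2m/(2m-1)}$. On the set $\{y^2+a\xi^2\le\ell^2\}$, define
\[
T:=s+p_0y+\sigma(y^2+as-a\xi^2)+Y_{p(y)}(x_1,\xi)-C_0,\qquad p(y):=p_0+2\sigma y .
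\]
There $\sigma(|y|+|\xi|)\to0$ as $\ell\to\infty$, and $R(p(y))\le C_\e c_1^{2m-1}\sigma$. We will choose $c_1$ so that $R\le a\sigma$. For $\ell$ large we have $T_\xi<0$.

{\em The function $T$ defines a supersolution.} At a given point, we compare $T$ with the exact solution $T_p$, where $p$ is frozen at the value $p(y)$. We have
\begin{gather*}
\nabla(T-T_p)=(a\sigma+R)\nabla s+2\sigma\,\partial_pY\,\nabla y,\qquad(T-T_p)_\xi=-2a\sigma\xi,\\
\Delta_n(T-T_p)=2\sigma|\nabla y|^2-2a\sigma|n|^2+4\sigma\nabla y\cdot(\nabla+n\partial_\xi)\partial_pY+4\sigma^2|\nabla y|^2\partial_p^2Y .
\end{gather*}
The derivative of $F$ with respect to $n$ is $2(\nabla+n\partial_\xi)T_\xi-2bT_\xi n$. By \eqref{bounds}, at $T_p$ the vector $(\nabla+n\partial_\xi)T_\xi$ is $O(1)$, and its scalar product with $n$ is $O(\e)$. So, as a function of the first derivatives, $F$ has derivative $O(1)$ with respect to $\nabla T$, and derivative $1+2b+O(\e)$ with respect to $T_\xi$.

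Since $-2\xi(1+2b+O(\e))\ge|\xi|-C$ and $|\nabla y|\ge1$, we deduce from \eqref{Yp} that
\[
F[T]\ge\sigma\big(2+a|\xi|-Ca-C\e(1+|\xi|)\big)-C_\e\sigma^2(1+\xi^2).
\]
We fix successively $a$, $\e$ and $c_1$ small. Then $F[T]>0$ for all large $\ell$.

{\em Comparison.} Consider the region $\{y^2+a\xi^2\le\ell^2,\ 1\le T\le\ell^2/(4a)\}$, seen in the variables $(t,x)=(T,x)$. In it, $2as\le\ell^2$ for $\ell$ large, and
\[
T-T_{p(y)}=\sigma(as-y^2-a\xi^2)+Rs-C_0 .
\]
This is at most $-C_0$ on the lateral boundary. It is at most $1-C_0$ where $T=1$, because there $|s|=O(\ell)$. By the argument giving \eqref{up}, $u$ lies below all the fronts $T_p$ advanced by one fixed time $C_1$. With $C_0:=C_1+1$, the supersolution is therefore above $u$ on the parabolic boundary. Hence $u(T(x,\xi),x)\le U(\xi)$ in the whole region.

Put $\beta:=(m-1)/(2m-1)$. Given a large $t$, take $s:=t-c_0t^\beta$ and $\ell:=\sqrt{8as}$, so that $t\le\ell^2/(4a)$. For $c_0$ small, $a\sigma s\ge2c_0t^\beta$. At $x=sv$ we then have $T>t$ for $\xi=0$, and $T<t$ for $\xi=\ell/\sqrt a$. So $T=t$ for some $\xi$ in between, and
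\[C(1+\xi)\ge a\sigma s-(t-s)\ge c_0t^\beta .\]
Thus $u(t,sv)\le U(\xi)\to0$ as $t\to+\infty$.
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
We return to the notation of Section \ref{sec:fronts}, and assume that $\lambda\le\lambda'$. Let $b$ be either $1$ or $\lambda'/\lambda$, and put $\e:=|\mu'-b\mu|$. We first prove that, for every large $\ell$,
\begin{equation}\label{A1}
|\Theta'(b\theta,y)-\Theta(\theta,y)|\le C_\ell\,\e\qquad\text{for }|\theta|\le\ell .
\end{equation}
We may assume that $\e$ is small. With the cut-off $\zeta$ of Proposition \ref{pro:glue}, set
\[Y:=\Theta'+a'\zeta(\theta)e^\theta(\psi_{b\mu}-\psi_{\mu'}),\qquad Y^\sharp(\theta,y):=Y(b\theta,y).\]
For $\theta\le-1$,
\[
\Q_{b\mu}Y-f(y,Y)=(\Q_{b\mu}-\Q_{\mu'})(\Theta'-a'e^\theta\psi_{\mu'})+f(y,\Theta')-f(y,Y)+r(Y-\Theta').
\]
This is $O(\e e^{(1+\beta)\theta})$, by Lemma \ref{lem:tail}. For $\theta\ge-1$ the left-hand side is $O(\e)$. After rescaling,
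\begin{equation}\label{A2}
\Q_\mu Y^\sharp-f(y,Y^\sharp)=d(b)\,Y_\theta(b\theta,y)+O\big(\e\min\{1,e^{(1+\beta)\theta}\}\big),\qquad d(b)\le0 .
\end{equation}
Moreover $0<Y^\sharp<1$, $Y^\sharp\le Ce^\theta$ for $\theta\le0$, and $Y_\theta>0$ with a uniform lower bound on compact sets.

Fix $L$ large, so that in particular $Y^\sharp\ge S$ for $\theta\ge L$. Let $s$ be the least number such that $Z:=Y^\sharp-\Theta(\cdot+s,\cdot)$ is nonpositive for $|\theta|\le L$. Then $Z$ vanishes at some point of this slab.

At the points where $\theta\le-L$ and $Z>0$, we have $(\Q_\mu-r)Z\le C(M+\e)e^{(1+\beta)\theta}$, where $M:=\sup_{\theta\le-L}Z_+e^{-\theta}$. By \eqref{MP}, $M\le Ce^{-\beta L}(M+\e)$, whence $M\le\e$ if $L$ is large.

For $\theta\ge L$, monotonicity gives $\Theta(\theta+s,\cdot)\ge S$. So $\Q_\mu Z\le C\e$ where $Z>0$, by \eqref{f}. Then \eqref{G} gives $Z\le C\e e^{\gamma\theta/2}$.

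Consequently, $J:=C_\ell\e-Z$ is nonnegative for $|\theta|\le\ell+1$, and it equals $C_\ell\e$ at the contact point. It solves a linear equation with bounded potential and with source $|d(b)|Y_\theta+O(\e)$. In a unit parabolic cylinder ending at the contact point, we compare $J$ with the solution of this equation having zero boundary data. We obtain $|d(b)|\le C_\ell\e$. Now \eqref{H} applies to $J$ and gives $|Z|\le C_\ell\e$ for $|\theta|\le\ell$. Since $Y^\sharp(0,0)=\Theta(0,0)$ and $\Theta_\theta\ge c$ near $\theta=0$, it follows that $|s|\le C_\ell\e$. This proves \eqref{A1}.

Take $b=1$. Then $d(b)=0$, and the two outer estimates apply to $\pm(Y-\Theta)$, with boundary data $O(\e)$ given by \eqref{A1}. Hence
\begin{equation}\label{A3}
|\Theta'-\Theta|\le C|\mu-\mu'|\min\{e^\theta,e^{\gamma\theta/2}\}.
\end{equation}
By Lemma \ref{lem:tail}, $\Q_\mu(\Theta'-\Theta)$ obeys the same bound. So does $D_\mu(\Theta'-\Theta)$, by the interior parabolic estimates.

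Finally, take $b=\lambda'/\lambda$, so that $\e=\lambda'|e-e'|$ and $|\mu-\mu'|\le C(b-1)+C|e-e'|$. For $\theta\le0$, the functions $\Theta$, $\Theta'$ and $\Theta'_\theta$ are comparable to $e^\theta$. Using \eqref{A1} and \eqref{A3} at $\theta=-\ell$, we find
\[
c\,(b-1)\ell\le\log\frac{\Theta'(-\ell,0)}{\Theta(-\ell,0)}+\log\frac{\Theta(-\ell,0)}{\Theta'(-b\ell,0)}\le C(b-1)+C_\ell|e-e'|,
\]
where $c$ and $C$ do not depend on $\ell$. Fixing $\ell$ large gives $b-1\le C|e-e'|$, and so $|\mu-\mu'|\le C|e-e'|$.
\end{proof}

\end{document}
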